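# Origin-Equivalence of Weighted and Probabilistic Two-Way Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of non-deterministic one-way transducers is undecidable, but Harju and Karhumäki showed that it becomes decidable when runs are counted. We prove a two-way counterpart of their theorem in the origin semantics: it is PSPACE-complete to decide whether two two-way transducers with rational weights give the same weight to every input-output pair with origins. Silent loops and unboundedly many visits are allowed, so the result covers all probabilistic two-way transducers. Decidability extends to comparison modulo bounded, parameter-free regular resynchronizers, and to tree-walking transducers.

## 1 Introduction

Whether two transducers can be compared depends on what is observed. For non-deterministic one-way transducers, equality of the computed relations is undecidable [9]. Equality of the number of runs on every input-output pair is decidable, by a theorem of Harju and Karhumäki [10]. Their method also compares probabilistic one-way transducers. It views the output of a transducer as an element of a skew field, and relies on each input letter acting linearly. For a two-way transducer this linearity is lost: the head can cross a cut arbitrarily often, and summing over the crossings amounts to inverting a matrix with non-commuting entries.

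Another way to obtain decidability is the origin semantics of Bojańczyk [4], in which each output letter records the input position where it was printed. Bose, Muscholl, Penelle and Puppis [6] decided origin-equivalence of non-deterministic two-way transducers. Bose, Krishna, Muscholl and Puppis [5] decided whether such a transducer can be resynchronized into a one-way transducer. Both results allow unboundedly many visits to a position, but both concern only the *existence* of runs. A silent loop can then be cut out at no cost, and only finitely much information about the silent runs on a factor of the input matters. Neither fact survives when runs have probabilities.

Here we show that origin-equivalence is decidable for two-way transducers with rational weights, with no restriction on the movements of the head. The problem is PSPACE-complete, and hence no harder than for deterministic two-way automata without output. In particular, one can decide whether two probabilistic two-way transducers induce, on every input, the same distribution on outputs with origins. If input positions carry opaque data, and each output letter comes with a copy of the datum under the head, this is ordinary equivalence in distribution.

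The proof uses a simple feature of origins. On a fixed input, a transducer with $n$ states is a weighted automaton that reads the output. This automaton grows with the input, but the transition matrix of an output letter *with its origin* has rank at most $n$. We show that a non-zero automaton with this property stays non-zero when its letters are replaced by generic matrices of dimension about $n^2$. As this dimension does not depend on the input, the problem becomes commutative, and determinants reduce it to a question about one-way automata.

The use of origins is essential to the argument. We do not settle the corresponding problem in the classical semantics.

*Related work and paper overview.* Two-way automata with probabilities or field weights, but no output, compute pointwise quotients of rational series [3, 14]. Our determinant step is a version of this fact. Replacing non-commuting letters by matrices is the idea behind Worrell's proof of the Harju–Karhumäki theorem [20]. General bounds on the dimension needed, such as [7], grow with the size of the automaton. For the related problem of non-commutative rank, dimension one suffices when the coefficient matrices have rank one [15], and dimension two when they are skew-symmetric of rank two [16]. Our Lemma 3 is a form of Amitsur's theorem on generic matrices and of the regularity lemma of [11]. Lemma 4 is in the spirit of Amitsur's work on generalized identities [1]. We prove both directly.

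Section 3 states the results, and Section 4 presents the ingredients of the proof. Sections 5 and 6 establish decidability, and Section 7 the complexity bounds. Two routine lemmas are proved in the appendix.

## 2 Preliminaries

An input $w\in\Sigma^*$ of length $m$ is written between two markers. Its *positions* are $0,\dots,m+1$, with $w(0)={\vdash}$ and $w(m+1)={\dashv}$.

*Weighted two-way transducers.* A *transducer* is a tuple $T=(Q,\Sigma,\Gamma,\delta,\iota,\tau)$. Here $Q$ is a finite set of states, $\Gamma$ is the output alphabet, $\iota,\tau:Q\to\mathbb Q$ give initial and final weights, and
$$\delta:\ Q\times(\Sigma\cup\{\vdash,\dashv\})\times(\Gamma\cup\{\varepsilon\})\times\{-1,0,1\}\times Q\to\mathbb Q .$$
A *configuration* is a pair $(q,i)$ of a state and a position. If $\delta(q,w(i),\gamma,d,q')\neq0$, there is a transition of this weight from $(q,i)$ to $(q',i+d)$ that prints $\gamma$. It is *silent* if $\gamma=\varepsilon$. No transition moves beyond a marker.

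A run is *successful* if it goes from some $(q,0)$ with $\iota(q)\ne0$ to some $(q',0)$ with $\tau(q')\neq0$. Its weight is the product of $\iota(q)$, $\tau(q')$ and the weights of its transitions. Longer outputs on transitions, or acceptance at the right marker, can be simulated with extra states.

*Origin semantics.* A letter $\gamma$ printed at position $i$ is recorded as $(\gamma,i)$. The output of a run is thus a word $\nu$ over $\Gamma_w=\Gamma\times\{0,\dots,m+1\}$, and $(w,\nu)$ is called a *synchronized pair*. We write $[\![T]\!]_o(w,\nu)$ for the total weight of the successful runs on $w$ with output $\nu$. The transducer is *convergent* if all these sums converge absolutely. Two convergent transducers are *origin-equivalent* if $[\![T_1]\!]_o=[\![T_2]\!]_o$.

*Probabilities and multiplicities.* A transducer is *probabilistic* if its weights are non-negative, $\iota$ is a distribution, and in each configuration the weights of the available choices sum to at most $1$. Stopping at $\vdash$ counts as a choice, of weight $\tau(q)$. Such a transducer is always convergent, even if it can run forever. A transducer with weights in $\{0,1\}$ is convergent exactly when each synchronized pair has finitely many runs, and then $[\![T]\!]_o$ counts them. For arbitrary weights, convergence is a promise on the given transducers.

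*Weighted automata.* A one-way weighted automaton with $s$ states computes a function $a_1\cdots a_r\mapsto\lambda\,\mu(a_1)\cdots\mu(a_r)\,\rho$, where the $\mu(a)$ are rational $s\times s$ matrices. If this function is not zero, then it is non-zero on a word of length less than $s$ [17]. Zeroness is also decidable for weighted tree automata over $\mathbb Q$ [18].

## 3 Origin-equivalence with weights

### 3.1 Resynchronizers

Resynchronizers [8, 6] relax origin-equivalence by allowing origins to move. We use the regular resynchronizers of [6, 5], restricted to have no parameters and no constraint on consecutive origins, and we call them *parameter-free*. Such a resynchronizer $\mathcal R$ consists of one MSO formula $\mathsf{move}_\gamma(y,z)$ for each $\gamma\in\Gamma$, evaluated on the input with its markers. It relates the outputs
$$(\gamma_1,y_1)\cdots(\gamma_r,y_r)\quad\text{and}\quad(\gamma_1,z_1)\cdots(\gamma_r,z_r)$$
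if $\mathsf{move}_{\gamma_j}(y_j,z_j)$ holds for every $j$. It is *bounded* if, for some $k$, every target $z$ has at most $k$ sources $y$, for every letter and every input.

We define $\mathcal R(T)(w,\nu')$ as the sum of $[\![T]\!]_o(w,\nu)$ over the finitely many $\nu$ related to $\nu'$. When $T$ is probabilistic and the formulas define total functions, this is the distribution obtained by running $T$ and then moving the origins.

### 3.2 Main result

**Example 1.** On inputs over $\{a,\#\}$, let $T_1$ step off the left marker and perform a symmetric random walk. It bounces at $\dashv$, stops on returning to $\vdash$, and prints $\#$ whenever it leaves a position labelled $\#$. Consider two consecutive occurrences of $\#$ at distance $d$. After printing at the left one, $T_1$ prints next at the right one with probability $1/(2d)$. So the silent runs on factors of the input have infinitely many behaviours, and the number of productive visits is unbounded.

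Let $T_2$ be the variant that stays in place with probability $1/2$ on each letter $a$, and otherwise moves like $T_1$. The two transducers are origin-equivalent, although their individual runs have different weights.

**Theorem 1.** *Origin-equivalence of convergent weighted two-way transducers is decidable, and PSPACE-complete. If two such transducers with $n$ states in total are not origin-equivalent, then they differ on an input of length at most $|\Sigma|\cdot2^{O(n^3)}$.*

The proof is robust enough to give two extensions. A *tree-walking* transducer reads a ranked tree, sees the label and child number of the current node, and either stays or moves to the parent or to a specified child. Its successful runs start and end at the root, and its origins are nodes.

**Theorem 2.** *The following problems are decidable.*

1. *Given convergent weighted two-way transducers $T_1,T_2$ and bounded parameter-free resynchronizers $\mathcal R_1,\mathcal R_2$, is $\mathcal R_1(T_1)=\mathcal R_2(T_2)$?*
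2. *Are two given convergent weighted tree-walking transducers origin-equivalent?*

## 4 Proof overview for Theorem 1

Take the disjoint union of the two transducers and negate the final weights of the second. The result is a convergent transducer $T$ with $n$ states, and we must decide whether $[\![T]\!]_o=0$. We first represent $T$ on a fixed input by matrices of small rank. We then remove the non-commutativity of the output, and finally the two-way movement on the input.

### 4.1 Linear representations

Fix an input $w$. A configuration is *useful* if it lies on a successful run. We define matrices indexed by all configurations:

- $E$ contains the weights of the silent transitions that leave useful configurations;
- for $x=(\gamma,i)\in\Gamma_w$, the matrix $L_x$ contains the weights of the transitions that leave useful configurations at position $i$ and print $\gamma$.

The row $\alpha$ and the column $\beta$ contain the initial and final weights at position $0$, and are zero elsewhere.

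**Lemma 1.** *The matrix $I-E$ is invertible. With $E^*=(I-E)^{-1}$, we have*
$$[\![T]\!]_o(w,x_1\cdots x_r)=\alpha E^*\,(L_{x_1}E^*)\cdots(L_{x_r}E^*)\,\beta .$$

Each $L_x$ has at most $n$ non-zero rows. Hence $L_xE^*$ has rank at most $n$, whatever the length of $w$.

### 4.2 Generic matrices

It is tempting to replace the letters of $\Gamma_w$ by commuting variables, but this loses information.

**Example 2.** One transducer prints $\gamma$ at the first letter of the input and then at the last. Another does the same in the opposite order. Their difference is $xy-yx$, with $x=(\gamma,1)$ and $y=(\gamma,m)$. For $m\ge2$ it is non-zero, yet it vanishes on commuting variables.

We therefore replace each letter $x$ by a *generic* $D\times D$ matrix $X_x$. This means that the entries of all these matrices are distinct commuting variables. No single $D$ works for all automata, because of the Amitsur–Levitzki identities [2]. The main step of the proof is that $D$ can be chosen from the ranks alone.

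**Theorem 3.** *Let $(A_x)$ be a finite family of rational square matrices of the same size, each of rank at most $k$, where $k\ge1$. Let $\lambda$ be a rational row, $\rho$ a rational column, and $D>k(k-1)$. The following are equivalent:*

1. *$\lambda A_{x_1}\cdots A_{x_r}\rho=0$ for all words $x_1\cdots x_r$, including the empty word;*
2. *for generic $D\times D$ matrices $X_x$,*
$$(\lambda\otimes I)\Big(I-\sum_xA_x\otimes X_x\Big)^{-1}(\rho\otimes I)=0 .$$

The inverse exists over the field of rational functions, since the determinant equals $1$ when all variables are zero.

### 4.3 Determinants

After this substitution we will be left with determinants of block tridiagonal matrices. These can be computed in a single pass over the input. We state this for trees, and regard a word as a tree with root $0$ in which $i+1$ is the only child of $i$.

Let $N$ be even, and write $[N]=\{1,\dots,N\}$. Consider a square matrix $M$ over a commutative ring, with $N$ rows and $N$ columns for each node of a tree. Call it *local* if the rows of each node $v$ are zero outside the columns of $v$, its parent and its children.

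**Lemma 2.** *For a local matrix $M$ there are vectors $c_v$, indexed by pairs of subsets of $[N]$, such that*
$$\det M=c_{\mathrm{root}}([N],\emptyset)\qquad\text{and}\qquad c_v=\mu_v(c_{v_1},\dots,c_{v_r}),$$
*where $v_1,\dots,v_r$ are the children of $v$ and $\mu_v$ is multilinear. Each coefficient of $\mu_v$ is zero or a signed $N\times N$ minor of the rows of $v$. The choice of minor and sign is computable from $r$ and the indices of the coefficient.*

## 5 Proof of Theorem 1

We first prove Theorem 3, and then give the decision procedure. Its complexity is analysed in Section 7.

### 5.1 Proof of Theorem 3

Let $\mathbb F$ be the field of rational functions over $\mathbb Q$ in the entries of the $X_x$. Put $G=(I-\sum_xA_x\otimes X_x)^{-1}$. For a row $r$ and a column $c$ over $\mathbb F$, define
$$[r,c]=(r\otimes I)\,G\,(c\otimes I)\ \in\ \mathbb F^{D\times D}.$$
This expression is $\mathbb F$-bilinear. For *rational* $r$ and $c$ it has three further properties.

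*Expansion.* As a power series,
$$[r,c]=\sum_{x_1\cdots x_l}(rA_{x_1}\cdots A_{x_l}c)\,X_{x_1}\cdots X_{x_l}.$$
This proves the implication $1\to2$. It also shows that $[r,c]=0$ implies $rc=0$, by taking the constant term.

*Derivatives.* For $Y\in\mathbb F^{D\times D}$, let $\partial_{x,Y}=\sum_{s,t}Y_{st}\,\partial/\partial(X_x)_{st}$. This is a derivation of $\mathbb F$, and $\partial_{x,Y}G=G(A_x\otimes Y)G$. Write $A_x=\sum_jc_jr_j$ as a sum of at most $k$ products of a rational column and a rational row. Then
$$\partial_{x,Y}[r,c]=\sum_j\,[r,c_j]\;Y\;[r_j,c].\tag{1}$$

*Symmetry.* For $g\in\mathrm{GL}_D(\mathbb Q)$, let $\sigma_g$ be the automorphism of $\mathbb F$ that substitutes $gX_xg^{-1}$ for every $X_x$. We apply it entrywise to vectors and matrices. Call $a\in\mathbb F^{D\times D}$ *equivariant* if $\sigma_g(a)=gag^{-1}$ for all $g$. The expansion shows that $[r,c]$ is equivariant.

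The next two lemmas say that an object with this symmetry cannot be both small and non-zero.

**Lemma 3.** *Let $W$ be a subspace of $\mathbb F^D$ such that $\sigma_g(W)=gW$ for all $g\in\mathrm{GL}_D(\mathbb Q)$. Then $W=0$ or $W=\mathbb F^D$.*

*Proof.* Let $d=\dim W$, and let $P\in\bigwedge^d\mathbb F^D$ be the exterior product of a basis of $W$. Scale $P$ so that its coordinates are polynomials with no common factor.

The vectors $\sigma_g(P)$ and $gP$ represent the same subspace, so they are proportional over $\mathbb F$. Each of them again has polynomial coordinates with no common factor. By unique factorization,
$$\sigma_g(P)=\chi(g)\,gP\qquad\text{for some }\chi(g)\in\mathbb Q^\times .$$
Composing two substitutions shows that $\chi$ is a group homomorphism.

For $g=2I$ the substitution is the identity and $gP=2^dP$. Thus $\chi(2I)=2^{-d}$. On the other hand, $2I$ is a product of $D$ matrices conjugate to $\mathrm{diag}(2,1,\dots,1)$, so $\chi(2I)$ is the $D$-th power of a rational number. Therefore $D$ divides $d$. ∎

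**Lemma 4.** *Let $\Phi(Y)=\sum_ja_jYb_j$ be a sum of at most $k$ terms, with all $a_j,b_j$ equivariant. If the linear map $\Phi$ on $\mathbb F^{D\times D}$ has rank less than $k$, then $\Phi=0$.*

*Proof.* Let $W$ be the span of the columns of all matrices $\Phi(Y)$. We have
$$\sigma_g(\Phi(Y))=g\,\Phi\big(g^{-1}\sigma_g(Y)g\big)\,g^{-1},$$
and hence $\sigma_g(W)=gW$.

For a row $\xi$ and a column $\eta$, put $C_{\xi,\eta}=\sum_j(\xi b_j\eta)\,a_j$. Every column $v$ satisfies
$$C_{\xi,\eta}\,v=\Phi(v\xi)\,\eta .$$
It follows that $C_{\xi,\eta}$ has rank at most $k-1$. Since the matrices $v\xi$ span $\mathbb F^{D\times D}$, it also follows that $W$ is the sum of the images of the $C_{\xi,\eta}$.

All the $C_{\xi,\eta}$ lie in the span of the $a_j$, so at most $k$ of them span the others. Thus $\dim W\le k(k-1)<D$, and Lemma 3 gives $W=0$. ∎

We use this to show that a short linear relation must have constant coefficients.

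**Lemma 5.** *Let $u_1,\dots,u_s$ be rational rows, with $s\le k$. If the matrices $[u_i,\rho]$ are linearly independent over $\mathbb Q$, then they are linearly independent over $\mathbb F$.*

*Proof.* Suppose not, and take a minimal dependent subfamily. After renumbering,
$$[u_1,\rho]+\sum_{i=2}^tf_i\,[u_i,\rho]=0,\tag{2}$$
where $f_i\in\mathbb F$ and $[u_2,\rho],\dots,[u_t,\rho]$ are independent over $\mathbb F$. The coefficients $f_i$ are unique. Applying $\sigma_g$ to (2) and using equivariance therefore gives $\sigma_g(f_i)=f_i$.

Put $u=u_1+\sum_{i\ge2}f_iu_i$. Fix a letter $x$ and apply $\partial_{x,Y}$ to (2). By (1),
$$\sum_j\,[u,c_j]\;Y\;[r_j,\rho]\;=\;-\sum_{i=2}^t(\partial_{x,Y}f_i)\,[u_i,\rho].$$
The matrices $[u,c_j]$ are equivariant, because the $f_i$ are fixed by every $\sigma_g$. So the left-hand side is a map $\Phi(Y)$ as in Lemma 4. The right-hand side shows that its rank is at most $t-1<k$. Hence $\Phi=0$.

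By independence, $\partial_{x,Y}f_i=0$ for all $i$, $x$ and $Y$. A rational function over $\mathbb Q$ whose partial derivatives all vanish is constant. So (2) is a relation over $\mathbb Q$, a contradiction. ∎

*Proof of the implication $2\to1$.* Let $Z$ be the space of rational rows $r$ with $[r,\rho]=0$. We show that $ZA_x\subseteq Z$ for every letter $x$.

Choose a basis $r_1,\dots,r_p$ of the row space of $A_x$ such that $r_{s+1},\dots,r_p$ is a basis of its intersection with $Z$. Write $A_x=\sum_{j\le p}c_jr_j$. The matrices $[r_1,\rho],\dots,[r_s,\rho]$ are independent over $\mathbb Q$, and so over $\mathbb F$ by Lemma 5.

Let $r\in Z$. Differentiating $[r,\rho]=0$ gives, by (1),
$$\sum_{j\le s}[r,c_j]\;Y\;[r_j,\rho]=0\qquad\text{for all }Y.$$
Let $Y$ range over the matrices with a single non-zero entry. For all indices $a,b$ we obtain
$$\sum_{j\le s}[r,c_j]_{ab}\,[r_j,\rho]=0.$$
By independence, $[r,c_j]=0$ for $j\le s$, and hence $rc_j=0$ for these $j$. Therefore
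$$rA_x=\sum_{j>s}(rc_j)\,r_j\in Z .$$

Condition 2 says that $\lambda\in Z$. Thus every row $\lambda A_{x_1}\cdots A_{x_r}$ belongs to $Z$, and its product with $\rho$ is zero. ∎

### 5.2 The decision procedure

For later use we allow a regular restriction on inputs.

**Proposition 1.** *Given a transducer $T$ and a regular set $H$ of inputs on which $T$ is convergent, one can decide whether $[\![T]\!]_o(w,\nu)=0$ for all $w\in H$ and all $\nu$.*

*Proof.* Let $D=n(n+1)$ and $N=nD$. Both are even.

*From outputs to determinants.* For $w\in H$, take the matrices of Section 4.1 and put
$$M=I-E\otimes I-\sum_{x\in\Gamma_w}L_x\otimes X_x .$$
Then
$$M^{-1}=(E^*\otimes I)\Big(I-\sum_xL_xE^*\otimes X_x\Big)^{-1}.$$
Apply Theorem 3 with $A_x=L_xE^*$, $\lambda=\alpha E^*$, $\rho=\beta$ and $k=n$. By Lemma 1, $[\![T]\!]_o(w,\cdot)=0$ if and only if
$$(\alpha\otimes I)\,M^{-1}(\beta\otimes I)=0.$$
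For $s,t\in[D]$, let $a_s$ be row $s$ of $\alpha\otimes I$, and let $b_t$ be column $t$ of $\beta\otimes I$. The matrix determinant lemma gives
$$P^{s,t}_w:=\det(M+b_ta_s)-\det M=(\det M)\;a_sM^{-1}b_t .$$
Since $\det M\ne0$, we must decide whether all the polynomials $P_w^{s,t}$, for $w\in H$, are zero.

*From determinants to one-way automata.* Annotate each position of $w$ with its set of useful states. Reachability between configurations is MSO-definable, so the correctly annotated words of $H$ form an effectively regular set.

The matrix $M$ is local, with $N$ rows per position. So is $M+b_ta_s$, because $a_s$ and $b_t$ are supported at position $0$. In both matrices, the rows of position $i$ are determined by the annotated letter at $i$, and involve only the variables of the matrices $X_{(\gamma,i)}$.

Lemma 2 expresses each determinant as a product with one factor per position, of dimension $4^N$. Different factors use disjoint sets of variables. Consider a monomial $\mathfrak m_0\cdots\mathfrak m_{m+1}$, where $\mathfrak m_i$ uses the variables of position $i$. Its coefficient is obtained by taking the coefficient of $\mathfrak m_i$ in the $i$-th factor and multiplying the results.

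Identify the variables of all positions with one fixed set of $|\Gamma|D^2$ variables. Each $\mathfrak m_i$ has degree at most $N$, so it ranges over a fixed finite set. We obtain a one-way weighted automaton with $2\cdot4^N$ states. It reads, from right to left, pairs of an annotated letter and a monomial, and computes the corresponding coefficient of $P^{s,t}_w$.

Let $\mathcal A_{s,t}$ be its product with a deterministic automaton that checks the annotation and membership in $H$. Then $[\![T]\!]_o$ vanishes on $H$ if and only if all $D^2$ automata $\mathcal A_{s,t}$ compute zero. This is decidable. ∎

Taking $H=\Sigma^*$ proves the decidability claim of Theorem 1.

## 6 Proof of Theorem 2

*Resynchronizers.* We show that $\mathcal R(T)$ is computed by a transducer that reads a uniquely determined regular annotation of the input, and that converges on correctly annotated inputs. Applying Proposition 1 to the difference of two such transducers, with both annotations present, proves the first item.

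Any MSO relation $\theta(y,z)$ between positions can be followed by an unambiguous walk. Take a morphism into a finite monoid that recognizes $\theta$ on words with $y$ and $z$ marked. Annotate every position with the images of the unmarked prefix and suffix around it. From $y$, the walker either stays or moves in one direction, maintaining the image of the part of the word behind it, with $y$ marked. It may stop at $z$ exactly when this value, the current letter and the annotation show that $\theta(y,z)$ holds. Each pair in $\theta$ has exactly one walk.

Let $\mathcal R$ be bounded by $k$. Such a $k$ can be found by testing the MSO sentences "every target has at most $k$ sources" in turn. As in [5], split $\mathsf{move}_\gamma(y,z)$ into $k$ relations $\theta_{\gamma,j}(y,z)$, stating that $y$ is the $j$-th source of $z$. Replace each transition of $T$ that prints $\gamma$ at $y$ by the following steps:

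1. choose $j$, and walk along $\theta_{\gamma,j}$ to some $z$;
2. print $\gamma$;
3. walk along the converse of $\theta_{\gamma,j}$, which can only lead to $y$;
4. perform the original change of state and head move, silently and with the original weight.

The first three steps have weight $1$. The index $j$ is determined by $\gamma$, $y$ and $z$. So the successful runs of the new transducer with output $\nu'$ are in weight-preserving bijection with the successful runs of $T$ whose output is related to $\nu'$. There are finitely many such outputs. Hence the new transducer is convergent and computes $\mathcal R(T)$.

*Trees.* Lemma 1 and the rank bound do not depend on the shape of the input, so the first half of the proof of Proposition 1 is unchanged. For the second half, annotate each node with its useful states and its child number, or a root mark. Correct annotations are MSO-definable, and hence recognized by a deterministic bottom-up tree automaton. The matrices $M$ and $M+b_ta_s$ are local. Taking coefficients in the multilinear maps of Lemma 2 now yields weighted tree automata $\mathcal A_{s,t}$, whose zeroness is decidable [18]. ∎

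## 7 Complexity

We complete the proof of Theorem 1 by bounding the cost of each step.

1. *Annotations.* Let $\Delta_i^d\subseteq Q\times Q$ describe the transitions at position $i$ with direction $d$. Let $S_i$ contain $(q,q')$ if some run leads from $(q,i)$ to $(q',i)$ without going left of $i$. Let $F_i$ and $B_i$ be the sets of states that are accessible and co-accessible at $i$. Writing composition of relations as a product, we have
$$S_i=(\Delta_i^0\cup\Delta_i^{1}S_{i+1}\Delta_{i+1}^{-1})^*,\qquad F_i=F_{i-1}\Delta_{i-1}^{1}S_i,\qquad B_i=S_i\Delta_i^{-1}B_{i-1}.$$
   The boundary cases are $S_{m+1}=(\Delta^0_{m+1})^*$, $F_0=\mathrm{supp}(\iota)S_0$ and $B_0=S_0\,\mathrm{supp}(\tau)$. These equations have a unique solution, and the useful states at $i$ are $F_i\cap B_i$. We annotate $i$ with $(S_i,F_i,B_i)$. A deterministic automaton with $|\Sigma|\cdot2^{O(n^2)}$ states checks the annotation by comparing neighbours.

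2. *The automata $\mathcal A_{s,t}$.* Since $N=n^2(n+1)$, these have $|\Sigma|\cdot2^{O(n^3)}$ states. This gives the bound on a shortest distinguishing input. Their alphabets have exponential size. Each non-zero transition weight is, up to sign, a coefficient of an $N\times N$ minor whose entries are affine in the variables. It has polynomially many bits, and can be computed in polynomial space by expanding the minor.

3. *Zeroness.* A weighted automaton $(\lambda,\mu,\rho)$ with $s$ states computes zero if and only if
$$(\lambda\otimes\lambda)\sum_{j<s}\Big(\sum_a\mu(a)\otimes\mu(a)\Big)^j(\rho\otimes\rho)=0,$$
   because this is the sum of the squares of its values on words of length less than $s$. The test is in NC [19, 12], and hence in polylogarithmic space. We run it on $\mathcal A_{s,t}$, recomputing the bits of the automaton when needed. This takes polynomial space.

For the lower bound, recall that intersection emptiness for deterministic finite automata is PSPACE-complete [13]. A deterministic two-way transducer of polynomial size can run the given automata one after another, and print one letter if all of them accept. It is origin-equivalent to the transducer that halts without printing exactly when the intersection is empty. Thus hardness holds already for probabilistic transducers that use no randomness and always halt. ∎

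## 8 Conclusions

With origins, two-way transducers can be compared quantitatively, and in polynomial space. The reason is that a letter with an origin acts with small rank, and small rank limits the non-commutativity that an automaton can exhibit.

The main question left open is the same problem without origins. Forgetting origins is itself a parameter-free resynchronization, which sends every position to the left marker, but it is unbounded. The rank of an output letter then grows with the input, and Theorem 3 gives no uniform dimension. We also leave open whether Theorem 2 extends to the resynchronizers of [5, 6] that have parameters or constrain consecutive origins.

## Appendix: Proofs from Section 4

*Proof of Lemma 1.* Let $c,c'$ be useful configurations. Fix a run from an initial configuration to $c$, and one from $c'$ to a final configuration. Inserting the silent runs from $c$ to $c'$ between them gives distinct successful runs with the same output. By convergence, $\sum_j|E|^j(c,c')$ is finite, where $|E|$ is the entrywise absolute value.

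The rows of the other configurations are zero. Hence $\sum_jE^j$ converges absolutely, and its sum is the inverse of $I-E$. The product in the statement adds up the weights of the successful runs with output $x_1\cdots x_r$ in which every transition leaves a useful configuration. Every successful run has this property. ∎

*Proof of Lemma 2.* We work in the exterior algebra with one generator for each column. Give the root a dummy parent, in whose columns all entries are zero. For $U\subseteq[N]$, let $e_{v,U}$ be the product, in increasing order, of the generators of $v$ indexed by $U$. Put $e_v=e_{v,[N]}$, and let $\omega_v$ be the exterior product of the rows of $v$. Since $N$ is even, all $e_v$ and $\omega_v$ are central, and
$$\bigwedge_v\omega_v=\det M\cdot\bigwedge_ve_v .$$

Let $\Omega_v$ be the product of the $\omega_{v'}$ over the subtree of $v$, and let $d_v$ be the product of the $e_{v'}$ over the proper descendants of $v$. If $p$ is the parent of $v$, define $c_v(U,V)$ as the coefficient of $d_v\wedge e_{v,U}\wedge e_{p,V}$ in $\Omega_v$. Then $\det M=c_{\mathrm{root}}([N],\emptyset)$.

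We have $\Omega_v=\omega_v\wedge\Omega_{v_1}\wedge\dots\wedge\Omega_{v_r}$. In this product, the generators of the proper descendants of $v_j$ occur only in $\Omega_{v_j}$. So only the terms of $\Omega_{v_j}$ that contain all of $d_{v_j}$ contribute to $c_v$, and their coefficients are the entries of $c_{v_j}$. It follows that $c_v(U,V)$ is a linear combination of the products $\prod_jc_{v_j}(U_j,V_j)$. The multiplier of such a product is the coefficient of
$$\Big(\bigwedge_je_{v_j}\Big)\wedge e_{v,U}\wedge e_{p,V}\qquad\text{in}\qquad\omega_v\wedge\bigwedge_j\big(e_{v_j,U_j}\wedge e_{v,V_j}\big).$$
This is zero or, up to a sign obtained by sorting the generators, a single coefficient of $\omega_v$. The coefficients of $\omega_v$ are the $N\times N$ minors of the rows of $v$. ∎
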